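# Exact leading correlation correction to the Hartree-Fock Born effective charges of rocksalt ionic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-body Berry phase is used to derive the leading correlation correction to the Hartree-Fock (HF) Born effective charge of a crystal of closed-shell ions. In a minimal basis, HF theory is exact through third order in the interionic overlap, so it already contains Harrison's ion softening. For a lattice model of LiH and the alkali halides with unscreened Coulomb forces, we obtain the fourth-order correction explicitly, to all orders in the interaction, and bound the remainder. In a parameter range containing LiH, LiF, LiCl, NaF, and NaCl, the leading correction lies between $-2$ and $3$ times $(Z^*_{HF}-1)^2$. With on-site forces only, it is positive for every strength of the repulsion.

## I. INTRODUCTION

The Born effective charge $Z^*$ measures the polarization created by displacing one sublattice of an insulator in zero macroscopic field.[1] It fixes the infrared strength of the optical phonons and their longitudinal-transverse splitting. It can be obtained from a Berry phase, both for independent electrons[2,3] and for correlated ones.[4]

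Shukla[5] computed *ab initio* Hartree-Fock (HF) values of $Z^*$ for LiH, LiF, LiCl, NaF, and NaCl. Those of LiCl and NaCl fell short of experiment by 0.195 and 0.114. He suggested as a possible cause the virtual transfer of electrons from anions to cations, as in Harrison's ion-softening theory,[6] and proposed a many-body treatment of it. Sony and Shukla[7,8] later computed correlated Born charges from a truncated expansion in local increments. For LiCl they reached 1.178, against a measured 1.231.

Correlated Born charges and polarizations have also been studied in the ionic Hubbard model,[9] by diagonalizing small one- and two-dimensional clusters[10,11] and by Green's-function methods.[12] The analytic results for such lattice models known to us either omit the interaction[6,13] or stop at second order in the hopping.[14] As shown below, correlation contributes nothing at that order. We know of no explicit expression for $Z^*-Z^*_{HF}$ in a three-dimensional crystal with long-range forces, and of no bound on it.

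In the present paper we obtain both. The expansion parameter is the overlap between ions, and the interaction is not assumed weak. We find that ion softening is entirely a mean-field effect at leading order. The correlation correction is of the order of its square, with explicit constants for the five compounds of Ref. 5. These constants refer to a lattice model of charge transfer. No new *ab initio* calculation is reported, and the numbers derived here require only elementary arithmetic.

Section II derives the general formula, defines the model, and estimates the remainder. Section III evaluates and bounds the correction and compares it with earlier work. Section IV contains the conclusions.

## II. THEORETICAL BACKGROUND

### A. Born Effective Charge

We set the elementary charge and the nearest-neighbor distance to one. Anions and cations occupy the even and odd sites of a simple cubic lattice of even period $L$, which has $N=L^3/2$ unit cells. The cations are displaced by $u$ along $x$. Let $\Omega$ be the fully ionic determinant in an orthonormal basis of site-centered orbitals. Let $N_t$ count the electrons transferred to the cations, relative to $\Omega$.

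Twisted boundary conditions multiply by $e^{-ij\theta}$ each term of the Hamiltonian that moves electrons by a net $j$ lattice steps along $x$. For the normalized ground state $\Psi(u,\theta)$, the Born charge of the cation is[4,10]

$$
Z^*=1-\frac{\langle N_t\rangle}{N}+\frac2N\,\mathrm{Im}\langle\partial_u\Psi|\partial_\theta\Psi\rangle\Big|_{u=\theta=0}. \tag{1}
$$

The first two terms are the static charge, and the last is the Berry curvature. Replacing $\Psi$ by the HF determinant defines $Z^*_{HF}$.

We consider Hamiltonians, analytic in $u$, of the form

$$
H=H_0+\lambda H_1+\lambda^2H_2, \tag{2}
$$

with two properties.

1. $H_0$ conserves the charge of each ion and the number of particle-hole pairs. Its ground state at the given electron number is $\Omega$, which is nondegenerate and has energy zero.
2. Each term of $H_m$ changes the number of pairs by at most $m$ and has $|j|\le m\rho$, where $\rho$ is a fixed range and $L>8\rho$.

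In a minimal valence basis the anion orbitals are full and the cation orbitals are empty. The Hamiltonian, with all its two-electron integrals, then splits in this way when $\lambda$ counts interionic differential overlaps, retained up to range $\rho$.

A determinant near $\Omega$ can be written as $e^K\Omega$, with $K$ a sum of single excitations.[15] At $\lambda=0$ its energy is $\langle K\Omega|H_0|K\Omega\rangle+O(K^3)$, which has a nondegenerate minimum at $K=0$. By the implicit function theorem this minimum continues uniquely and analytically in the parameters. We take it as the HF state.

We first reduce Eq. (1) to an energy derivative. For a basis determinant, let $D$ be the sum of the integer $x$ coordinates of its particles minus that of its holes, reduced modulo $L$ to $(-L/2,L/2]$. Normalize the exact or HF state so that the coefficient of $\Omega$ is one.

The order-$\lambda^m$ coefficient of any determinant is then a combination of $e^{-ij\theta}$ with $|j|\le m\rho$, because $H_0$ is independent of $\theta$. The shift $\theta\to\theta+2\pi/L$ is implemented by the orbital phase rotation $e^{-2\pi iD/L}$, so only $j\equiv D\pmod L$ can occur. For $m\le4$ this forces $j=D$. Hence both states obey

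$$
\Psi(u,\theta)=e^{-i\theta D}\Psi(u,0)+O(\lambda^5),
$$

and the last term of Eq. (1) equals $-\partial_u\langle D\rangle/N+O(\lambda^5)$.

Let $E(u,\mathcal E)$ be the exact or HF energy of $H+\mathcal E(D+uN_t)$ at $\theta=0$. Both energies are stationary, so the Hellmann-Feynman theorem gives, in each theory,

$$
Z^*=1-\frac1N\,\partial_u\partial_{\mathcal E}E\Big|_{u=\mathcal E=0}+O(\lambda^5). \tag{3}
$$

This justifies, to the order needed, the finite-field prescription of Ref. 7. We absorb the field term into $H_0$. Off-diagonal dipole matrix elements, if kept, add a periodic one-body operator to the field term and are treated in the same way.

### B. Correlation Correction

We compare the two energies by a variational argument of Hylleraas type.[16] Expand the exact state as $\Psi=\Omega+\lambda\Psi_1+\lambda^2\Psi_2+\cdots$. Let $P_m$ project on states with $m$ pairs. Then

$$
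\Psi_1=-H_0^{-1}P_1H_1\Omega\equiv T\Omega ,
$$

where $T$ is a sum of single excitations. The vector $\Psi_2$ has only one-pair and two-pair parts, and

$$
P_2\Psi_2=-H_0^{-1}P_2(H_1T+H_2)\Omega .
$$

For any determinant $\Phi=\exp(\lambda K_1+\lambda^2K_2+\cdots)\Omega$,

$$
\langle\Phi|H-E|\Phi\rangle=\langle\Phi-\Psi|H-E|\Phi-\Psi\rangle .
$$

The right side has a strictly positive $\lambda^2$ coefficient unless $K_1=T$, so the HF state has $K_1=T$. The leading term is then $\lambda^4\langle\delta|H_0|\delta\rangle$, with $\delta=(K_2+\frac12T^2)\Omega-\Psi_2$.

The one-pair and two-pair parts of $\delta$ contribute separately. The minimizing $K_2$ cancels the first and cannot change the second. Therefore

$$
E_{HF}-E=\lambda^4\langle M|H_0^{-1}|M\rangle+O(\lambda^5),\qquad
M=P_2\left(H_2+H_1T+\tfrac12H_0T^2\right)\Omega . \tag{4}
$$

Both energies are jointly analytic in $(\lambda,u,\mathcal E)$, so Eq. (4) may be differentiated:

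$$
Z^*-Z^*_{HF}=\frac{\lambda^4}{N}\,\partial_u\partial_{\mathcal E}\langle M|H_0^{-1}|M\rangle+O(\lambda^5). \tag{5}
$$

Thus the HF Born charge is exact through third order. So far $L$ is fixed; the dependence on $L$ is treated in Sec. II D.

### C. Model Hamiltonian

Following Harrison,[6] we give each cation one $s$ orbital and each halide ion three $p$ orbitals. The term $H_1$ couples each $p$ orbital to the two neighboring cations on its axis, with matrix element $\pm t(r)$, and $H_2=0$. In LiH a single anion $s$ orbital couples to all six neighbors with the same $t(r)$. We write $t=t(1)$ and $n=-t'(1)/t$. Harrison's scaling law gives $n=2$.

Let $Q_x$ be the excess electron number on site $x$. We take

$$
H_0=(\Delta+g)N_t+\frac12\sum_xU_x|Q_x|(|Q_x|-1)+\frac12\sum_{x\ne x'}v(\mathbf r_x-\mathbf r_{x'})Q_xQ_{x'} . \tag{6}
$$

Here $U_x$ equals $U_a$ on anions and $U_c$ on cations. The function $v$ is the Ewald periodization of $g/r$ at zero macroscopic field, with $g\ge0$, normalized so that $v-g/r\to0$ at the origin. For $L\to\infty$, $\Delta$ is the energy of a nearest-neighbor electron transfer. It includes the Madelung potential of the rigid ions, which by inversion symmetry has no term linear in $u$.

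To verify property 1, note that at $u=0$ the lattice Fourier transform of $v$ is, for $\mathbf k\ne0$,

$$
\hat v(\mathbf k)=\frac{2g}{\sqrt\pi}\int_0^\infty\Big[\prod_{i=1}^3\vartheta(k_i,\tau)-1\Big]d\tau,\qquad
\vartheta(k,\tau)=\sum_{j\in\mathbb Z}e^{-\tau^2j^2}\cos jk .
$$

By Jacobi's product formula, $\vartheta$ is positive and smallest at $k=\pi$. Hence $\hat v\ge-\alpha g$, where $\alpha\approx1.7476$ is the Madelung constant (cf. Ref. 17). For neutral configurations the last term of Eq. (6) is therefore at least $-\frac12\alpha g\sum_xQ_x^2$. This gives $H_0\ge\gamma N_t$, with

$$
\gamma=\Delta+g+\tfrac12\min_{1\le j\le6}\big[U_a(j-1)-\alpha gj\big]+\tfrac12\min_{1\le j\le2}\big[U_c(j-1)-\alpha gj\big]. \tag{7}
$$

We assume $\gamma>0$ throughout.

### D. Size of the Remainder

Elementary perturbation bounds require $\lambda N$ to be small, which is useless for a crystal. We now prove the following for the model of Sec. II C.

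*Fix any $J>0$. As $\lambda\to0$, uniformly for $10\le L\le\lambda^{-J}$, both $Z^*$ and $Z^*_{HF}$ differ from their fourth-order Taylor polynomials by $O(\lambda^6|\ln\lambda|^c)$, for some constant $c$.*

The proof uses successive unitary transformations, as developed for short-range forces by Datta *et al.*[18] The additional point is to control the Coulomb fields. Below, $c$ denotes various constants and $\Lambda$ various bounds of the form $c(\ln L)^c$. They may depend on the order of the expansion.

*Fields.* A link $\ell=(x,x')$ joins an anion to a neighboring cation. Put $\phi_\ell=\phi(x')-\phi(x)$, where $\phi(x)$ is the potential at $x$ due to the $Q$'s on all other sites. The product $k^2\hat v(\mathbf k)$ is bounded, and $|\hat v|\le\hat v+2\alpha g$. At $u=0$, Parseval's identity and $H_0\ge\gamma N_t$ therefore give

$$
\sum_\ell\phi_\ell^2\le cH_0 . \tag{8}
$$

The sum of $\phi_\ell$ over all links of one direction equals $-2\alpha gN_t$.

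*A class of operators.* Let $f_p$ annihilate an electron in a cation spin orbital $p$, or a hole in an anion spin orbital $p$. Consider normal-ordered monomials $O$ in the $f_p$ and $f_p^\dagger$, of bounded degree, that change the site charges by a bounded number of unit dipoles on links. After closed loops are discarded, these links lie within a bounded distance of the sites on which $O$ acts.

Call an operator *regular* if it is a translation-invariant sum of terms $O$ and $O\phi_\ell$, such that the absolute coefficients of the terms touching any one site sum to at most $\Lambda$. A term may touch a site through $O$ or through $\ell$. A constant of size $N\Lambda$ is also allowed. Call the operator *field-free* if no $\phi_\ell$ occurs.

Let $Y$ be regular and field-free. Since $H_0$ is quadratic in the charges, $[H_0,O]$ equals $O$ times a bounded number of fields $\phi_\ell$, local charges, and constants. Thus $[H_0,Y]$ is regular.

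Also, $[\phi_\ell,O]=wO$, where $w$ is a sum of dipole-dipole energies between $\ell$ and the links of $O$. Each is at most $c(1+r)^{-3}$ at distance $r$, so summing over the position of either link costs only $c\ln L$. Even monomials with disjoint supports commute, and

$$
[Y,O\phi_\ell]=[Y,O]\phi_\ell+O[Y,\phi_\ell].
$$

Commutation with $Y$ therefore preserves the regular class and its field-free subclass. The same bounds hold for the first $u$ and $\theta$ derivatives of the coefficients, because the $u$ derivative of a dipole-dipole energy is also $O(r^{-3})$; see Eq. (11) below.

*Transformation.* Fix $k$, and construct $Y=\sum_{m=1}^k\lambda^m(S_m-S_m^\dagger)$ recursively. The coefficient of $\lambda^m$ in $e^{-Y}He^Y$ is $[H_0,S_m-S_m^\dagger]+B_m$, where $B_m$ is regular and involves only lower orders.

Apart from a constant, only the field-free pure creation terms $\sum_Xb_XO_X$ of $B_m$ survive on $\Omega$. Put $S_m=-\sum_Xb_XO_X/E_X$, where $E_X\ge\gamma$ is the $H_0$ energy of $O_X\Omega$. Then $S_m$ is regular and field-free, and

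$$
e^{-Y}He^Y=\mathrm{const}+H'+\mathcal R,\qquad H'=H_0+\sum_{m=1}^k\lambda^mB'_m,\qquad B_m'\Omega=0, \tag{9}
$$

with each $B_m'$ Hermitian and regular.

Since $\|\phi_\ell\|$ and $\|\partial_u\phi_\ell\|$ are at most $cL$, these regular operators and their first derivatives have norm at most $L^4\Lambda$. The integral remainder in Taylor's formula involves only such operators and unitary factors. Hence $\mathcal R$ and its first derivatives are $O(\lambda^{k+1}L^8)$. We call a quantity *negligible* if it is $O(\lambda^{k+1}L^a)$ with $a$ independent of $k$. For $k$ large enough, negligible quantities are $O(\lambda^6)$ in the stated range of $L$.

*Gap.* In $B'_m$, move $\phi_\ell$ to the left of each pure annihilation monomial. The field-free pure creation and pure annihilation terms then cancel, since $B_m'$ annihilates both $|\Omega\rangle$ and $\langle\Omega|$.

By the Schwarz inequality, each remaining term containing $f$'s has expectation value bounded in modulus by $\frac12\langle f_p^\dagger f_p+f_{p'}^\dagger f_{p'}\rangle$ or $\frac12\langle f_p^\dagger f_p+\phi_\ell^2\rangle$, where $p$, $p'$, and $\ell$ occur in that term. By translation invariance, the terms consisting of $\phi_\ell$ alone sum to a multiple of $N_t$.

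Equation (8) now gives $\pm B_m'\le\Lambda H_0$. Since $\lambda\Lambda\to0$, we have $H'\ge H_0/2$ for small $\lambda$. Thus $H$ has a nondegenerate ground state $e^Y\tilde\Psi$ with gap at least $\gamma/4$, and $\tilde\Psi-\Omega$ is negligible.

*Exact Born charge.* Let $\partial$ denote either derivative. As $H'\Omega=0$ for all small $(u,\theta)$, also $(\partial H')\Omega=0$. First-order perturbation theory gives

$$
\|\partial\tilde\Psi\|\le\frac4\gamma\left(\|\partial H'\|\,\|\tilde\Psi-\Omega\|+\|\partial\mathcal R\|\right),
$$

which is negligible. We may therefore replace $\Psi$ by $e^Y\Omega$ in Eq. (1).

Up to negligible errors, $e^{-Y}N_te^Y$ and $e^{-Y}\partial e^Y$ are polynomials in $\lambda$ with regular field-free coefficients. The constant parts of $e^{-Y}\partial e^Y$ are imaginary and drop out of Eq. (1). The overlap of two pure creation parts is at most the largest coefficient of one times the absolute sum of the coefficients of the other, hence at most $N\Lambda$.

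So $Z^*$ is a polynomial in $\lambda$ with coefficients bounded by $\Lambda$, plus a negligible error. Taking $\lambda\to0$ at fixed $L$ identifies these with the Taylor coefficients. Odd orders vanish, because reversing the sign of all cation orbitals sends $\lambda$ to $-\lambda$. This proves the claim for $Z^*$.

*HF Born charge.* Work in the Banach algebra of translation-invariant matrices, normed by the largest absolute row or column sum. The density matrix $\varrho$ is analytic in the amplitudes $K$ near zero. The Fock matrix $F$ is an affine function of $\varrho$, bounded uniformly in $L$: exchange multiplies entries by bounded numbers, and the intersite Hartree term is a Madelung potential.

In anion and cation blocks, the HF equation reads

$$
F_{ca}+F_{cc}K-KF_{aa}-KF_{ac}K=0 .
$$

Its linearization at $K=0$, $\lambda=0$ multiplies each entry of $K$ by a one-pair energy, which is at least $\gamma$. The implicit function theorem makes $\varrho$ real analytic in $(\lambda,u,\theta)$, with bounds independent of $L$. The same then holds for $Z^*_{HF}$, whose Berry curvature is a trace per cell of $\varrho[\partial_u\varrho,\partial_\theta\varrho]$, up to a constant factor. This completes the proof.

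## III. RESULTS AND DISCUSSION

We now evaluate Eq. (5) for the model. A *bond* $b$ is a hop of given spin from an anion to the neighboring cation in direction $\mathbf e$. There are twelve per cell. For vector displacement and field, the energy and first-order amplitude of a bond are

$$
\Delta_b=\Delta+g-v(\mathbf e+\mathbf u)+\boldsymbol{\mathcal E}\cdot(\mathbf e+\mathbf u),\qquad
\kappa_b=\mp\lambda t(|\mathbf e+\mathbf u|)/\Delta_b .
$$

By cubic symmetry, $\partial_u\partial_{\mathcal E}$ may be replaced by $\frac13\nabla_u\cdot\nabla_{\mathcal E}$. We write the coefficients for $L\to\infty$ and justify that limit below. Define

$$
\kappa=\lambda t/\Delta,\qquad \nu=n+g/\Delta,\qquad \mu=\nu-\tfrac32 .
$$

The second-order energy is $-\sum_b\kappa_b^2\Delta_b$. Its field gradient is $\sum_b\kappa_b^2(\mathbf e+\mathbf u)$, and $\nabla_u\ln|\kappa_b|=-\nu\mathbf e$. Hence

$$
Z^*_{HF}=1+8\mu\kappa^2+O(\lambda^4). \tag{10}
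$$

This is Harrison's ion softening, with the particle-hole attraction included in $\Delta$. By Eq. (5), it is the same in the exact and HF theories. The single virtual excitation discussed in Ref. 5 is therefore already part of the mean-field charge.

Correlation arises from pairs of bonds with no spin orbital in common. Let their directions be $\mathbf e$ and $\mathbf e'$, and let $\mathbf m$ join their midpoints. With $\mathbf s=(\mathbf e+\mathbf e')/2$ and $\mathbf s'=(\mathbf e'-\mathbf e)/2$, their interaction is

$$
W=v(\mathbf m-\mathbf s')+v(\mathbf m+\mathbf s')-v(\mathbf m-\mathbf s-\mathbf u)-v(\mathbf m+\mathbf s+\mathbf u). \tag{11}
$$

The first term is replaced by $U_a$ if the bonds share an anion, and the second by $U_c$ if they share a cation. The two-pair energy is $\epsilon=\Delta_b+\Delta_{b'}+W$.

In $\lambda^2M$, the term $H_1T$ supplies $-(\Delta_b+\Delta_{b'})\kappa_b\kappa_{b'}$, and $\frac12H_0T^2$ supplies $\epsilon\kappa_b\kappa_{b'}$. Their sum is $W\kappa_b\kappa_{b'}$.

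In the halides, different bond pairs give different determinants, because no two $p$ orbitals couple to the same two cations. In LiH the one exception consists of equal-spin bonds on opposite sides of a unit square. The two choices of sides give the same determinant with opposite signs. Their amplitudes cancel at $\mathbf u=\boldsymbol{\mathcal E}=0$, and each is even in $(\mathbf u,\boldsymbol{\mathcal E})$ by inversion through the center of the square. These pairs do not contribute to Eq. (5) and are omitted for LiH.

Each remaining pair contributes to $E_{HF}-E$ a term of Epstein-Nesbet form,[19]

$$
\eta=\kappa_b^2\kappa_{b'}^2W^2/\epsilon,\qquad
\nabla_{\mathcal E}\eta=-2\eta\left[\frac{\mathbf e+\mathbf u}{\Delta_b}+\frac{\mathbf e'+\mathbf u}{\Delta_{b'}}+\frac{\mathbf s+\mathbf u}{\epsilon}\right].
$$

At $\mathbf u=\boldsymbol{\mathcal E}=0$ we have $\nabla_u\Delta_b=g\mathbf e$, $\nabla_u\epsilon=2g\mathbf s+\nabla_uW$, and $\nabla_u\ln(\kappa_b^2\kappa_{b'}^2)=-4\nu\mathbf s$. Put

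$$
\sigma=\tfrac43|\mathbf s|^2,\qquad G=\tfrac23\,\mathbf s\cdot\nabla_uW,\qquad y=\frac{\Delta}{2\Delta+W}.
$$

Taking one third of the divergence, and using $\nu\sigma-1=\mu\sigma+\mathbf e\cdot\mathbf e'$, we obtain our main formula:

$$
Z^*-Z^*_{HF}=[\Gamma+o(1)]\,\kappa^4+O(\lambda^6|\ln\lambda|^c), \tag{12}
$$

$$
\Gamma=\frac1{\Delta^2}\sum\left\{W^2\left[(\mu\sigma+\mathbf e\cdot\mathbf e')F_1+\frac g\Delta F_2\right]-GWF_3\right\}, \tag{13}
$$

$$
F_1=2y(2+y),\qquad F_2=2\sigma y^2(1+y)+\tfrac43y,\qquad F_3=2y(1+2y+2y^2).
$$

The sum runs over unordered bond pairs per unit cell. Equation (12) holds for $L\le\lambda^{-J}$, and the term $o(1)$ is independent of $\lambda$ and vanishes as $L\to\infty$. Indeed, $|W|$ and $|G|$ are at most $c(1+|\mathbf m|)^{-3}$ uniformly in $L$, and $\epsilon\ge2\gamma$. The sum therefore converges absolutely, and dominated convergence gives the limit.

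The pairs that share an ion are listed in Table I, and for them $G=\sigma g$. Their numbers follow from the twelve perpendicular and three opposite pairs of directions. Each has four spin assignments if the two orbitals on the shared ion differ, and two otherwise.

*On-site forces.* For $g=0$ only these pairs contribute. Equation (13) becomes

$$
\Gamma=(16n-12)\,h(U_a+U_c)+(64n-108)\,h(U_a)+(32n-60)\,h(U_c), \tag{14}
$$

$$
h(U)=\frac{U^2(5\Delta+2U)}{\Delta(2\Delta+U)^2}.
$$

For LiH the middle coefficient is $32n-60$. Every coefficient is positive when $n>15/8$, which includes Harrison's value. In the ionic regime, correlation thus strictly increases $Z^*$ for all $\Delta>0$ and all $U_a,U_c\ge0$ not both zero. Resta and Sorella[10] found numerically that repulsion enhances the charge of a chain relative to its noninteracting value. Equation (14) shows, in three dimensions, that an enhancement remains after the whole mean-field effect is subtracted.

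*Coulomb forces.* Suppose now that $g>0$ and

$$
n\ge2,\qquad \Delta\ge1.8g,\qquad 1.7g\le U_a\le2.3g,\qquad 0.6g\le U_c\le g . \tag{15}
$$

Equation (7) then gives $\gamma>0.35g$. We show that, as $\lambda\to0$ and $L\to\infty$ with $L\le\lambda^{-J}$,

$$
-2<\lim\frac{Z^*-Z^*_{HF}}{(Z^*_{HF}-1)^2}=\frac{\Gamma}{64\mu^2}<3 . \tag{16}
$$

The equality follows from Eqs. (10) and (12). To prove the inequalities, set $g=1$. For pairs sharing an ion, the bounds in Table I follow directly from Eq. (15). The other pairs are parallel, perpendicular, or antiparallel. Counting directions and spins, their sums over $\mathbf m$ carry weights 12, 48, and 12. Table II lists their nearest terms.

For the distant terms we use the Legendre expansion

$$
v(\mathbf m+\mathbf s)+v(\mathbf m-\mathbf s)-2v(\mathbf m)=2\sum_{l=2,4,\ldots}\frac{|\mathbf s|^l}{m^{l+1}}P_l(\hat{\mathbf s}\cdot\hat{\mathbf m}).
$$

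Since $|P_l|\le1$ and $|\mathbf s|^2+|\mathbf s'|^2=1$, it gives

$$
|W|\le\frac{2}{m^3(1-\xi/m^2)},\qquad |G|\le\frac{2\sigma}{m^3(1-\xi/m^2)^2}, \tag{17}
$$

where $\xi=\frac12$ for perpendicular pairs and $\xi=1$ otherwise.

We need two tabulated lattice sums.[20] The sum of $m^{-6}$ over all nonzero integer vectors is $A_s=8.40192$. Over those with even coordinate sum it is $A_f=14.45392/8$.

- For parallel pairs, $\mathbf m$ runs over the even vectors, and $\sum m^{-6}=A_f$.
- For perpendicular pairs, $\mathbf m$ runs over the points of $(\mathbb Z+\frac12)^2\times\mathbb Z$ with even coordinate sum. A reflection exchanges these with the other points of that set, so $\sum m^{-6}=\frac{32}3(A_f-A_s/64)$.
- For antiparallel pairs, $\mathbf m$ runs over the odd vectors, and $\sum m^{-6}=A_s-A_f$.

The terms beyond Table II have $m^2\ge8$, $13/2$, and $5$, respectively. Subtracting the inner shells leaves $\sum m^{-6}\le0.102$, $0.154$, and $0.299$. By Eq. (17), the tails of $\sum W^2$ are at most 0.533, 0.723, and 1.869. Those of $\sum|GW|$ are at most 0.8121, 0.5222, and 0. Adding Table II and applying the weights gives the last three rows of Table I.

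All three $F_i$ increase with $y$, so we may evaluate them at the bounds on $y$ in Table I. For the upper bound, drop the antiparallel pairs, whose terms are negative, and every contribution $-GWF_3$ with $GW>0$. For the lower bound, keep only these contributions and the antiparallel terms $-W^2F_1$. This yields

$$
-456\le\Delta^2\Gamma\le305\mu+65+\frac{204}\Delta+167\le305\mu+346 .
$$

The four terms of the upper bound come, in order, from $\mu\sigma F_1$, $\mathbf e\cdot\mathbf e'F_1$, $F_2$, and $F_3$.

Finally, Eq. (15) gives $\Delta\mu\ge1.9$ and $\Delta^2\mu\ge3.42$. Therefore

$$
-2<-\frac{456}{64\times3.61}\le\frac\Gamma{64\mu^2}\le\frac{305}{64\times3.42}+\frac{346}{64\times3.61}<3 .
$$

The estimates were made term by term, so they also hold for LiH, which has fewer pairs. This proves Eq. (16).

*The five compounds.* We fix the parameters from free-atom ionization energies $I$ and electron affinities $A$. For each element $U=I-A$, and the usual ionic cycle gives

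$$
\Delta=A_{\rm nonmetal}-I_{\rm metal}+(2\alpha-1)g .
$$

With the lattice constants of Ref. 5, all five compounds satisfy Eq. (15) for any $n\ge2$ (Table III). The value of $t$ is not needed.

Suppose that the model accounts for the whole measured charge, and put $\zeta=Z^*_{HF}-1$. Equation (16) gives $\zeta+3\zeta^2\ge Z^*_{exp}-1$, which limits the part due to correlation. The limits are 0.074 for LiCl and 0.020 for NaCl, well below the deficits of 0.195 and 0.114 in Ref. 5. These figures apply an asymptotic inequality at finite hopping. They are leading-order estimates, not proved bounds for the real crystals.

The model omits the deformation of individual ions, so it cannot, for example, reproduce the HF values below unity in Ref. 5. Equation (5) still holds formally in larger bases if intra-ionic excitations are assigned to $H_1$ and $H_2$. Those terms are not small in the overlap, however, and Eq. (16) does not cover them.

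This division is consistent with the LiCl data of Sony and Shukla.[8] In an $(s,p)$ basis, correlation moved their charge only from 1.019 to 1.013. After a $d$ function was added, it moved the charge from 1.098 to 1.178, through increments confined to one unit cell. Neither basis is minimal, so the comparison is qualitative.

## IV. CONCLUSIONS

We have derived the leading many-body correction to the HF Born effective charge of a crystal of closed-shell ions. Ion softening is contained in HF theory, and the first correlation term comes from the interaction of two simultaneous charge transfers. For the rocksalt model this term is given by Eq. (13), to all orders in the interaction. It is positive for on-site repulsion, and with Coulomb forces it is bounded by Eq. (16) for all five compounds considered.

The remainder has been controlled for crystals of size up to any fixed power of $1/\lambda$. We have not proved convergence in the infinite crystal at fixed $\lambda$. The results indicate that the main source of the discrepancy in the chlorides should be sought in the polarization of the anion, and a corresponding bound for that channel remains to be found.

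## Tables

**TABLE I.** Classes of bond pairs. The last four columns are upper bounds in the range (15), with $g=1$. Sums are per unit cell, and $(x)_+=\max(x,0)$. For LiH, the number 48 in the second row becomes 24.

| Class | Number | $\sigma$ | $W$ | $y$ | $\sum W^2$ | $\sum(-GW)_+$ | $\sum(GW)_+$ |
|---|---|---|---|---|---|---|---|
| Both ions shared | 6 | 4/3 | $U_a+U_c-2g$ | 1/2 | 10.2 | 0 | 10.4 |
| Anion shared, perpendicular | 48 | 2/3 | $U_a-(2-2^{-1/2})g$ | 1/2 | 48.7 | 0 | 32.3 |
| Anion shared, antiparallel | 6 | 0 | $U_a-3g/2$ | 1/2 | 3.9 | 0 | 0 |
| Cation shared, perpendicular | 24 | 2/3 | $U_c-(2-2^{-1/2})g$ | 2/3 | 11.6 | 11.1 | 0 |
| Cation shared, antiparallel | 6 | 0 | $U_c-3g/2$ | 2/3 | 4.9 | 0 | 0 |
| Disjoint, parallel | | 4/3 | Eq. (11) | 5/9 | 13.6 | 10.2 | 19.1 |
| Disjoint, perpendicular | | 2/3 | Eq. (11) | 5/9 | 58.5 | 29.1 | 41.0 |
| Disjoint, antiparallel | | 0 | Eq. (11) | 2/3 | 39.1 | 0 | 0 |

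**TABLE II.** Nearest disjoint pairs, from Eq. (11) with $v=1/r$. The count is the number of equivalent vectors $\mathbf m$ at fixed directions.

| $\mathbf e,\mathbf e'$ | $\mathbf m$ | Count | $W$ | $G$ |
|---|---|---|---|---|
| $\hat z,\hat z$ | (1, 1, 0) | 4 | 0.2595 | 0.2566 |
| | (1, 0, 1) | 8 | −0.0330 | 0.1193 |
| | (2, 0, 0) | 4 | 0.1056 | 0.1193 |
| | (0, 0, 2) | 2 | −0.3333 | −0.5926 |
| | (1, 1, 2) | 8 | −0.0624 | −0.0735 |
| | (2, 1, 1) | 16 | 0.0359 | 0.0494 |
| $\hat x,\hat y$ | (1/2, 1/2, 1) | 4 | −0.1631 | 0.1283 |
| | (3/2, 1/2, 0) | 4 | −0.2401 | −0.2439 |
| | (3/2, −1/2, 1) | 8 | 0.0908 | 0.0596 |
| | (3/2, −3/2, 0) | 2 | 0.1662 | 0.0596 |
| | (1/2, −1/2, 2) | 4 | 0.0138 | 0.0596 |
| | (3/2, 3/2, 1) | 4 | −0.0942 | −0.0789 |
| $\hat z,-\hat z$ | (1, 0, 0) | 4 | −0.5858 | 0 |
| | (1, 1, 1) | 8 | −0.0393 | 0 |

**TABLE III.** Model parameters, and the leading-order upper limit on the charge-transfer correlation correction. Experimental and *ab initio* HF charges are from Ref. 5. The atomic data $(I,A)$, in eV, are H (13.598, 0.754), F (17.423, 3.401), Cl (12.968, 3.613), Li (5.392, 0.618), and Na (5.139, 0.548). For LiH the limit uses the upper end of the experimental range.

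| Crystal | $g$ (eV) | $\Delta/g$ | $U_a/g$ | $U_c/g$ | $Z^*_{exp}$ | $Z^*_{exp}-Z^*_{HF}$ (Ref. 5) | Upper limit |
|---|---|---|---|---|---|---|---|
| LiH | 7.01 | 1.83 | 1.83 | 0.68 | 0.991 ± 0.04 | −0.055 | 0.003 |
| LiF | 7.17 | 2.22 | 1.96 | 0.67 | 1.045 | 0.047 | 0.005 |
| LiCl | 5.47 | 2.17 | 1.71 | 0.87 | 1.231 | 0.195 | 0.074 |
| NaF | 6.22 | 2.22 | 2.26 | 0.74 | 1.024 | 0.068 | 0.002 |
| NaCl | 4.98 | 2.19 | 1.88 | 0.92 | 1.099 | 0.114 | 0.020 |
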